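\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\title{Tilings of the Sphere by Arbitrarily Small Polygons of Two Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\tree}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Ruziewicz asked whether the sphere can be tiled by congruent connected polygons of arbitrarily small diameter. We prove that this is possible if one antipodal pair of the small tiles may have a different shape. Therefore two shapes suffice for arbitrarily fine polygonal tilings of the sphere. The polygons are connected but need not be simple, and we do not decide whether one shape suffices.
\end{abstract}

\section{Introduction}

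Tilings of the sphere by congruent polygons are very rigid. The edge-to-edge tilings by triangles were determined by Sommerville \cite{so} and by Ueno and Agaoka \cite{ua}, and the edge-to-edge classification is now known for all polygons (see \cite{jlwwy} for the history). Tilings with two shapes have been studied for special pairs, such as a kite and a regular polygon \cite{bcl}.

A tiling of the sphere cannot be made finer by scaling. In Problem 60 of the Scottish Book \cite{sb}, Ruziewicz asked whether, for every $\epsilon>0$, the sphere can be tiled by finitely many closed, connected and congruent regions of diameter $<\epsilon$. The first case of his question is for regions with polygonal boundary. As far as we know, this case is open.

The question leads to a quantitative problem: how many shapes of polygons are needed for a tiling with diameters $<\epsilon$? Cutting along meridians, and along regular polygons inscribed in circles of latitude, gives $O(1/\epsilon)$ shapes. We are not aware of an earlier bound that is independent of $\epsilon$. We prove that the number is at most two.

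In this paper, a {\em polygon} is a finite union of closed nondegenerate geodesic triangles. A {\em tiling} is a finite cover by polygons with disjoint interiors.

\begin{theorem*}
For any $\epsilon>0$, the sphere has a tiling by connected polygons of diameter $<\epsilon$, such that all tiles except two are congruent. The two exceptional tiles are antipodal, and are therefore congruent to each other.
\end{theorem*}

We obtain the tiling as the double cover of the following.

\begin{theorem*}
For any $\epsilon>0$, the round projective plane has a tiling by connected polygons of diameter $<\epsilon$, such that all tiles except one are congruent.
\end{theorem*}

The theorems settle the boundedness of the number of shapes. They fall short of Ruziewicz's question by the exceptional tiles, which our construction cannot avoid. Moreover, our polygons may have holes, and their parts may be joined at single points. We make no claim about tilings by topological discs.

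The isometries that place the tiles must be chosen with care. Conley, Greb\'ik and Pikhurko \cite{cgp} proved that, for generic rotations, the rotated copies of a nonconstant $L^2$ function never add up to a constant (see also \cite{gip}). We arrange the tiles in rosettes, and repeat the rosettes many times around a pole. For some rosettes, we leave a different prime out of the order of each. This allows us to change the tile in a way that is visible in only one ring of rosettes. Such changes carry all the errors to the pole, where the exceptional tile takes them.

The combinatorial methods come from hypergraph matching. We use R\"odl's nibble \cite{ro}, guided by fractional weights as in Kahn \cite{ka}, and then absorption in the spirit of R\"odl, Ruci\'nski and Szemer\'edi \cite{rrs}. Thornton \cite{th} gave a measurable nibble, and Bernshteyn \cite{be} used the Lov\'asz Local Lemma to convert local random algorithms into measurable constructions. We need an exact cover by finitely many triangles, and we get it by applying the Local Lemma to small Voronoi cells.

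Section \ref{basic} turns the tiling into a covering problem on a tree. Section \ref{fractional} chooses the isometries and solves the problem with fractional weights. Section \ref{random} constructs a random packing on the tree, and shows how its gaps can be repaired. Section \ref{polygons} realises the construction by connected polygons, and proves the two theorems.

\section{Basic Facts}
\label{basic}

Let $P$ be the unit sphere modulo the antipodal map. The group $SO(3)$ acts on $P$ by isometries, and the great circles become the {\em lines} of $P$. We fix a point $o\in P$, and call the distance $h(x)$ from $x$ to $o$ the {\em height} of $x$.

We fix $0<\epsilon<\frac{1}{100}$, and will construct tiles of diameter $\le 12\epsilon$. We use the annuli
\[
A=\{0.1\epsilon\le h\le \epsilon\},\quad
A_0=\{0.2\epsilon\le h\le 0.8\epsilon\}.
\]
A set that differs from a polygon by a null set is identified with the polygon.

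\subsection{Load}

Let $R$ and $C$ be the groups of rotations around $o$ of odd orders $N$ and $M$. Let $I$ be a finite index set. For each $t\in I$, we take a rotation $g_t\in SO(3)$ and a subgroup $H_t\subset C$. The congruent tiles will be $rg_tcT$, for $r\in R$, $t\in I$ and $c\in H_t$. The exceptional tile $E$ will be $R$-invariant.

The {\em load} of a function $w$ on $P$ is the $R$-invariant function
\[
Lw(x)=\sum_{t\in I}\sum_{c\in H_t}\sum_{r\in R}w(cg_t^{-1}rx).
\]
The polygons $T$ and $E$ give a tiling if and only if
\begin{equation}\label{tiling}
L\one_T+\one_E=1\quad\text{almost everywhere}.
\end{equation}

We call an $R$-orbit in $P$ a {\em site}, and a $C$-orbit a {\em block}. The points of a block are its {\em options}. An option $y$ {\em covers} the sites $Rg_tcy$, for $t\in I$ and $c\in H_t$. There are $k=\sum_t|H_t|$ such sites. Then \eqref{tiling} means that the options in $T$ cover almost every site outside $E$ exactly once, and cover almost no site in $E$.

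\subsection{Rotation}

The following is a variant of the classical fact that generic rotations generate free products (see \cite{tw}).

\begin{lemma}\label{generic}
For almost all $(g_t)\in SO(3)^I$, no product
\[
r_0\,g_{t_1}r_1g_{t_2}^{-1}\,r_2\,g_{t_3}r_3g_{t_4}^{-1}\cdots g_{t_{2l}}^{-1}\,r_{2l},\quad l\ge 1,
\]
is the identity. Here the $r_i$ are any rotations of finite order around $o$, such that $r_i\ne 1$ whenever $0<i<2l$ and $t_i=t_{i+1}$.
\end{lemma}

We call such $(g_t)$ {\em generic}. The condition does not depend on $N$.

\begin{proof}
There are countably many products, and we may consider one of them. We lift it to $SU(2)$. If it equals $\pm 1$ on a set of positive measure, then by analyticity, it is constant on $SU(2)^I$, and therefore also on $SL_2(\mathbb C)^I$.

We substitute $g_t=a_t\,\mathrm{diag}(z,z^{-1})\,b_t$. The coefficient of $z^{2l}$ is a nonzero matrix multiplied by the matrix entries
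\[
(b_{t_i}r_ib_{t_{i+1}}^{-1})_{12}\text{ for odd }i,\quad
(a_{t_i}^{-1}r_ia_{t_{i+1}})_{21}\text{ for even }i,\quad 0<i<2l.
\]
Since $r_i$ is not central when $t_i=t_{i+1}$, all the entries are nonzero for general $a_t,b_t$. This is a contradiction.
\end{proof}

\subsection{Tree}

Suppose $(g_t)$ is generic. Let $\Gamma$ be the group generated by $R$ and all $g_tCg_{t'}^{-1}$. The set $\Gamma'=g_t^{-1}\Gamma$ does not depend on $t$. Let $\tree$ be the bipartite graph with the vertices $R\gamma$ for $\gamma\in\Gamma$, and $C\beta$ for $\beta\in\Gamma'$. Each pair $(t,\beta)\in I\times\Gamma'$ is an edge that joins $C\beta$ to $Rg_t\beta$.

The graph is connected, and a cycle would contradict Lemma \ref{generic}. Therefore $\tree$ is a tree. The vertices $R\gamma$ have degree $N|I|$, and the vertices $C\beta$ have degree $M|I|$. We take $R$ as the root. This defines parents, children and depth. A {\em branch} is a component of $\tree$ minus the root.

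The group $\Gamma$ acts on $\tree$ from the right. It acts freely on the edges, and the vertex stabilisers have odd order. Since an element of order two would fix a vertex, $\Gamma$ has no half-turn. Therefore each nontrivial element of $\Gamma$ has exactly one fixed point in $P$. The points other than these countably many are called {\em free}.

For $x\in P$, we place the vertex $R\gamma$ at the site $R\gamma x$, and the vertex $C\beta$ at the block $C\beta x$. We denote the placed tree by $\tree_x$, and name its vertices and options by their places. The edge $(t,\beta)$ is then denoted by $(t,\beta x)$. In $\tree_x$, an option $y$ covers the $k$ sites at the ends of the edges $(t,cy)$, $c\in H_t$. The sum of $w$ over the options covering a site $z$ is $Lw(z)$.

If $x$ is free, then distinct vertices of the same kind have distinct places. We need a uniform version for all $x$ away from $o$.

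\begin{lemma}\label{separate}
For any $n$, there is $\rho>0$ with the following property. For any $x$ with $h(x)\ge\epsilon$, we may discard at most two branches of $\tree_x$, such that any two remaining sites of depth $\le n$ have distance $>\rho$ in $P$, and so do any two remaining blocks of depth $\le n$.
\end{lemma}

We fix such a choice for each $x$, and call the remaining branches {\em kept}. The number $\rho$ may depend on $N$.

\begin{proof}
Two vertices of the same kind have the same place if and only if they are related by the stabiliser $\Gamma_x$. This group consists of rotations around $x$, and is abelian.

Suppose $\Gamma_x$ is nontrivial. Each nontrivial element either fixes exactly one vertex, or translates along a unique two-way infinite path. By commutativity, the vertex or path is the same for all nontrivial elements. A fixed vertex is not the root, because the nontrivial elements of $R$ fix only $o$. We discard the branches that meet the vertex or path. There are at most two.

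In the first case, the remaining vertices lie in one component of the complement of the fixed vertex. In the second case, they all have the same nearest vertex on the path. In both cases, every nontrivial element of $\Gamma_x$ moves the remaining set off itself.

Therefore, for any $x\ne o$, the remaining vertices of the same kind have distinct places. For the finitely many vertices of depth $\le n$, the same choice and one $\rho$ work in a neighbourhood of $x$. The lemma follows by compactness.
\end{proof}

\subsection{Probability}

We use three standard results.
\begin{enumerate}
\item Hoeffding's inequality \cite{ho}: A sum of $l$ independent random variables with values in $[0,1]$ differs from its mean by more than $a$ with probability $\le 2e^{-2a^2/l}$.
\item The Local Lemma \cite{el,as}: Suppose each of finitely many events has probability $\le p$, and is mutually independent of all but at most $d$ others. If $ep(d+1)\le 1$, then with positive probability none of the events occurs.
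\item Haxell's theorem \cite{ha}: Suppose a finite graph has maximum degree $\le d$, with $d\ge 1$, and its vertices are divided into parts of size $\ge 2d$. Then we may choose one vertex from each part, such that no two are adjacent.
\end{enumerate}

\section{Fractional Tiling}
\label{fractional}

The set $I$ consists of special indices, which move errors towards $o$, and ordinary indices, which even out the load.

\subsection{Special Index}

Let $\theta_1,\dots,\theta_m$ be the numbers $3\epsilon,3.1\epsilon,3.2\epsilon,\dots$ that are $\le\frac{1}{2}\pi$. We take distinct odd primes $p_1,\dots,p_m$, and let $M=p_1\cdots p_m$.

For each {\em special index} $j=1,\dots,m$, we take a rotation $g_j$ with $h(g_jo)=\theta_j$. Let $H_j\subset C$ be the subgroup of index $p_j$, and let $c_j\in C$ have order $p_j$. Each {\em ordinary index} $t$ will have $H_t=C$. Then
\begin{equation}\label{blind}
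c_j\notin H_j,\quad c_j\in H_t\text{ for all }t\ne j.
\end{equation}
Therefore the options $y$ and $c_jy$ cover the same sites, except through the index $j$.

\begin{lemma}\label{steep}
There are $0<\sigma<0.1\epsilon$, finite unions of closed discs $S_j\subset A_0$, and continuous functions $\chi_j\colon P\to[0,1]$ vanishing outside $S_j$, such that the following hold.
\begin{enumerate}
\item If $y\in S_j$ and $1\ne c\in C$, then $h(g_jcy)<h(g_jy)-\sigma$.
\item If $N$ is sufficiently large and $h(x)\ge 3.4\epsilon$, then
\[
X(x)=\sum_{j=1}^m\sum_{r\in R}\chi_j(g_j^{-1}rx)>\sigma N.
\]
\end{enumerate}
Both statements remain true after a sufficiently small change of the $g_j$.
\end{lemma}

We call an edge $(j,y)$ {\em steep} if $j$ is special and $y\in S_j$. By the second statement, each site of height $\ge 3.4\epsilon$ has more than $\sigma N$ steep edges.

\begin{proof}
For $3.4\epsilon\le\theta\le\frac{1}{2}\pi$, we choose $j$ with $0.4\epsilon\le\theta-\theta_j<0.5\epsilon$. The circle of radius $\theta-\theta_j$ around $g_jo$ has a unique highest point $g_jy$, and this point has height $\theta$. Then $y$ is interior to $A_0$, and $h(g_jcy)<h(g_jy)$ for $1\ne c\in C$. The inequalities also hold on a small closed disc around $y$.

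The heights in the $g_j$-image of the open disc form a neighbourhood of $\theta$ in $[0,\frac{1}{2}\pi]$. Finitely many such neighbourhoods cover $[3.4\epsilon,\frac{1}{2}\pi]$. Let $S_j$ be the union of the chosen discs with index $j$, and let $\chi_j$ be positive in its interior.

As $N\to\infty$, the function $X/N$ converges uniformly to a continuous function that is positive for $h\ge 3.4\epsilon$. Compactness gives $\sigma$, with room for a small change of the $g_j$.
\end{proof}

\subsection{Ordinary Index}

We call a point or a site {\em low} if its height is $\le 3.5\epsilon$.

\begin{lemma}\label{weight}
We may add ordinary indices and slightly change the $g_j$, such that $(g_t)$ is generic, all $h(g_to)>2.9\epsilon$, and the following holds for some $\lambda>0$. For any sufficiently large odd $N$, there is a continuous function $w$ supported in the interior of $A$, such that
\begin{enumerate}
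\item $0\le w\le\frac{1}{\lambda N}$ everywhere, and $w\ge\frac{\lambda}{N}$ on $A_0$.
\item $Lw\le 1$ everywhere, $Lw=1$ for $h\ge 4\epsilon$, and $Lw\le 1-\lambda$ at low points.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct an approximate solution. Let $0\le w_0\le 1$ be a smooth function of the height, equal to $1$ on $A_0$, and supported in $0.15\epsilon\le h\le 0.9\epsilon$. Let $\kappa>0$ be its mean over $P$.

For $0\le a\le 1$, let $F(a,x)$ be the mean of $w_0(g^{-1}rx)$ over all rotations $r$ around $o$, where $g$ is any rotation with $\cos h(go)=a$. We only consider $h(x)\ge 2\epsilon$. Then $F(a,x)=0$ for $a\ge\cos\epsilon$, and the first two derivatives of $F$ in $a$ are uniformly bounded. Since $\cos h$ is uniformly distributed on $[0,1]$ with respect to area, we have
\[
\int_0^1F(a,x)\,da=\kappa.
\]

Let $\tau>0$ be a small number, to be chosen below. By smoothing point masses, we get a smooth function $\phi\ge 0$ on $[0,1]$, such that
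\[
\Bigl|\int_0^1\phi(a)F(a,x)\,da-\sum_{j=1}^m\tfrac{1}{p_j}F(\cos\theta_j,x)\Bigr|<\tau.
\]
For a large integer $l$, let $K=l+\int_0^1\phi$. Let $\zeta\colon[0,l]\to[0,1]$ be the inverse of $a\mapsto\int_0^a(K-\phi)$, and let $a_i=\zeta(i-\frac{1}{2})$ for $1\le i\le l$. We have $\zeta'=O(K^{-1})$ and $\zeta''=O(K^{-3})$. Therefore the midpoint rule for $F(\zeta(\cdot),x)$ on the $l$ unit intervals has total error $O(K^{-1})$. For large $K$, this gives
\begin{equation}\label{quadrature}
\Bigl|\sum_{j=1}^m\tfrac{1}{p_j}F(\cos\theta_j,x)+\sum_{i=1}^lF(a_i,x)-\kappa K\Bigr|<2\tau.
\end{equation}

For each $a_i\le\cos 3\epsilon$, we add an ordinary index $t$ with $\cos h(g_to)=a_i$. The omitted terms give
\[
v(x)=\frac{1}{\kappa K}\sum_{a_i>\cos 3\epsilon}F(a_i,x).
\]
We have $v\ge 0$, and $v=0$ for $h\ge 4\epsilon$. As $K\to\infty$, the function $v$ converges uniformly to $\kappa^{-1}\int_{\cos 3\epsilon}^1F(a,x)\,da$. Therefore, for large $K$, we have $v\ge v_0$ on $2\epsilon\le h\le 3.5\epsilon$, where $0<v_0<1$ is independent of $\tau$ and $K$.

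We change all the $g_t$ very slightly to make them generic. Let $w=w_0/(\kappa KMN)$. By \eqref{quadrature}, for large $N$, the error $e=1-v-Lw$ satisfies $\|e\|<3\tau/(\kappa K)$. The norm is the supremum on $h\ge 2\epsilon$.

Next we push the error to the low points. Suppose $e=0$ for $h>\theta$, where $\theta>3.5\epsilon$. Initially this holds for $\theta=\frac{1}{2}\pi$. We multiply $e$ by a continuous cutoff function of the height, and get $\psi$ with $\psi=e$ for $h\ge\theta-\frac{1}{2}\sigma$, and $\psi=0$ for $h\le\theta-\sigma$. Let
\[
f_j(y)=\chi_j(y)\frac{\psi(g_jy)}{X(g_jy)},\quad
w'(y)=w(y)+\sum_{j=1}^m\bigl(f_j(y)-f_j(c_j^{-1}y)\bigr),
\]
where the fraction is $0$ if its numerator is $0$. By \eqref{blind}, we have
\[
Lw'(x)-Lw(x)=\sum_{j=1}^m\sum_{r\in R}\sum_{c\in H_j}\bigl(f_j(cg_j^{-1}rx)-f_j(c_j^{-1}cg_j^{-1}rx)\bigr).
\]
The terms $f_j(g_j^{-1}rx)$ add up to $\psi(x)$. Each other term is $\pm f_j(c'g_j^{-1}rx)$ with $1\ne c'\in C$. By Lemma \ref{steep}, it vanishes unless $h(x)<\theta-\sigma$.

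Therefore the new error vanishes for $h\ge\theta-\frac{1}{2}\sigma$, and has norm at most $(1+2mM/\sigma)\|e\|$. The function $w$ changes only on $A_0$, and by at most $2m\|e\|/(\sigma N)$.

After at most $\pi/\sigma$ steps, the error vanishes for $h>3.5\epsilon$. The final error is at most $B\tau/K$, and the total change of $w$ is at most $B\tau/(KN)$. Here $B$ depends only on $m,M,\sigma,\kappa$. Therefore we may choose $\tau$ at the beginning, such that $B\tau<\min\{\frac{1}{2\kappa M},\frac{1}{2}v_0\}$.

Then $w\ge 1/(2\kappa KMN)$ on $A_0$. Moreover, we have $Lw=1-v$ for $h>3.5\epsilon$, and $Lw\le 1-\frac{1}{2}v_0$ for $2\epsilon\le h\le 3.5\epsilon$, and $Lw=0$ for $h\le 2\epsilon$. The lemma holds for a sufficiently small $\lambda$.
\end{proof}

From now on, $I,C,H_t,g_t,\sigma,\lambda$ are fixed. A {\em constant} is a positive number that depends only on these data.

\section{Random Packing}
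\label{random}

We introduce a small parameter $\eta\le\frac{1}{4}$, such that $\eta^{-1}$ is an integer. We will choose $\eta$ before $N$. Constants depend on neither. The notation $o(\cdot)$ refers to $N\to\infty$ with $\eta$ fixed, and is uniform in $x$ and in the vertices of $\tree_x$.

\subsection{Nibble}

Let $\delta=\eta^2$ and $J=(1-\eta)/\delta$. We define continuous functions of sites by
\[
u_0=1,\quad u_{i+1}=u_i\exp(-\delta Lw/u_i),\quad 0\le i<J.
\]
By $u_{i+1}\ge u_i-\delta Lw$, we have
\begin{equation}\label{ubound}
u_i\ge 1-i\delta Lw\ge\eta,\quad u_{i+1}/u_i\ge e^{-\eta}.
\end{equation}

Each block of $\tree_x$ independently chooses a {\em state}. The state is either {\em idle}, or a pair $(y,i)$ of an option of the block and a {\em round} $0\le i<J$. The probability of $(y,i)$ is
\begin{equation}\label{state}
\delta w(y)\prod_{z\text{ covered by }y}u_i(z)^{-1}.
\end{equation}
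We allow an error of at most $N^{-2}$ in each such probability. Independently of the states, each block also tosses a fair coin.

We define claims by induction on the round. A block $b$ in the state $(y,i)$ {\em claims} a site $z$ in round $i$, if $y$ covers $z$, and none of the other sites covered by $y$ is claimed in an earlier round by a block other than $b$. This depends only on the states on the $b$-side of the edge $bz$, within distance $2i$ of $b$. In particular, the claims on $z$ by different blocks are independent.

The option $y$ of a block $b$ in the state $(y,i)$ is {\em accepted}, if no site covered by $y$ is claimed in a round $\le i$ by a block other than $b$. In this case, $b$ claims all these sites in round $i$. Therefore no site is covered by two accepted options. A site is {\em vacant} if no accepted option covers it.

\begin{lemma}\label{nibble}
Let $z$ be a site of $\tree_x$.
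\begin{enumerate}
\item Fix a set that contains all but at most two of the blocks at $z$. For $0\le i\le J$, the probability that no block in the set claims $z$ before round $i$ is $u_i(z)+o(1)$.
\item Suppose $z$ is not the root, and $h(z)\ge 4\epsilon$. Given that its parent is idle, the probability that $z$ is vacant is at most $(k+1)\eta+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is trivial for $i=0$. Suppose it holds up to $i$. By \eqref{state} and independence, a block $b$ claims $z$ in round $i$ with probability
\[
\sum_{y\in b,\ y\text{ covers }z}\frac{\delta w(y)}{u_i(z)}+o(N^{-1}).
\]
Each such probability is $o(1)$, and their sum over the set is $\delta Lw(z)/u_i(z)+o(1)$. The same holds for the earlier rounds. Therefore the probability of no claim before round $i+1$ is
\[
\exp\Bigl(-\sum_{i'\le i}\delta Lw(z)/u_{i'}(z)\Bigr)+o(1)=u_{i+1}(z)+o(1).
\]

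For the second statement, consider an option $y$ of a child of $z$, such that $y$ covers $z$. By the first statement and \eqref{ubound}, it is accepted in round $i$ with probability
\[
\delta w(y)\prod_{z'\text{ covered by }y}\frac{u_{i+1}(z')}{u_i(z')}+o(N^{-1})
\ge\delta w(y)e^{-k\eta}+o(N^{-1}).
\]
These events are disjoint. By $Lw(z)=1$, their total probability is at least $(1-\eta)e^{-k\eta}+o(1)\ge 1-(k+1)\eta+o(1)$.
\end{proof}

\subsection{Absorber}

A block is {\em early} if it has a state $(y,i)$ with $i\delta<\frac{1}{2}$. For such $i$, we have $\frac{1}{2}\le u_i\le 1$. Therefore, for large $N$, a block is early with probability $\le B_0/N$, where $B_0$ is a constant. Moreover, it is early with a prescribed option $y\in A_0$ with probability $\ge\lambda/(3N)$.

Let $z$ be a site other than the root. We call $z$ {\em quiet} if none of its children is early. We also define two further properties. Roughly speaking, a clearable site can be made vacant, and a fillable site can afford to lose the option of its parent.

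A low site is {\em fillable} if it is quiet. It is {\em clearable} if it is quiet and is never claimed by a child.

A site $z$ that is not low is {\em clearable} (respectively, {\em fillable}) if the following hold.
\begin{enumerate}
\item Exactly one child $b$ of $z$ is early, and the edge from $z$ to $b$ is a steep edge $(j,y)$.
\item The chosen option of $b$ is $y$ (respectively, $c_jy$). We call the other one of $y,c_jy$ the {\em alternative}.
\item A child of $b$ that is covered only by the alternative is clearable. A child that is covered only by the chosen option is fillable. All the other children of $b$ are quiet.
\end{enumerate}

By \eqref{blind}, the option $y$ covers $z$, and $c_jy$ does not. The other sites covered by exactly one of the two options are $Rg_jcy$ with $1\ne c\in C$. By Lemma \ref{steep}, they have height $<h(z)-\sigma$. Therefore the recursion ends after a constant number of steps. The early blocks in the recursion form the {\em absorber} of $z$. Its size is bounded by a constant, and it is empty for low $z$.

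Consider a branch that is joined to the root by a steep edge $(j,y)$. We call the branch a {\em repair} if its top block is idle, and all the sites covered by $y$, except the root, are clearable. To {\em apply} the repair means to add $y$ to the accepted options, and to replace the chosen option by the alternative in all blocks of the absorbers of these sites.

The {\em blocks of the repair} are the top block and the blocks of the absorbers. The {\em support} of the repair consists of all the sites adjacent to these blocks, except the root. Its size is bounded by a constant. By the definition, a site adjacent to a block of one of the absorbers is adjacent to at most two early blocks.

\begin{lemma}\label{repair}
All the chosen options in the absorbers of a repair are accepted. Applying the repair covers the root once more, covers some vacant low sites once, and makes some covered low sites vacant. The number of times any other site is covered does not change.
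\end{lemma}

\begin{proof}
Let $b$ be a block in one of the absorbers, and let $z$ be covered by its chosen option. If $z$ is a child of $b$, then $z$ is quiet or fillable, and no early child of $z$ has a chosen option covering $z$. If $z$ is the parent of $b$, then $z$ is clearable, $b$ is its only early child, and the parent of $z$ has no chosen option covering $z$. Therefore no other early block claims $z$, and the option of $b$ is accepted.

Now we apply the repair. A clearable site in the recursion gains an option from its parent. If it is not low, then it loses an option from its child. If it is low, then it was never claimed, and was vacant. A fillable site in the recursion loses the option of its parent. If it is not low, then it gains an option from its child. No other site except the root is affected.
\end{proof}

We will need two supplies of repairs that do not interfere. The {\em colour} of a site is the number of heads among the adjacent blocks, modulo $2$. A repair has colour $0$ or $1$ if its whole support has that colour.

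We also call a branch {\em marked} if its top block is not idle, or has a vacant child of height $\ge 4\epsilon$.

\begin{lemma}\label{branch}
There are constants $\mu,B_1$, such that the following hold for fixed $\eta$ and large $N$.
\begin{enumerate}
\item A branch joined to the root by a steep edge is a repair of a given colour with probability $\ge\mu$.
\item A branch is marked with probability $\le B_1\eta$.
\end{enumerate}
Both events depend only on the states and coins in the branch, up to a depth $n$ that is independent of $N$.
\end{lemma}

\begin{proof}
A site has fewer than $N|I|$ children. Therefore it is quiet with probability $\ge e^{-B_0|I|}+o(1)$. For a low site, we have $u_J\ge\lambda$ by \eqref{ubound}. By the proof of Lemma \ref{nibble}, the probabilities that its children claim it add up to at most $\log\lambda^{-1}+o(1)$. Therefore it is clearable with probability $\ge\lambda e^{-B_0|I|}+o(1)$.

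Let $z$ be a site that is not low. Suppose a constant $q\le 1$ is a lower bound for the probability of being quiet, and for the probabilities of being clearable and fillable at heights $<h(z)-\sigma$. There are at least $\sigma N-1$ steep edges from $z$ to its children. They give disjoint ways for $z$ to be clearable, each with probability at least $\frac{\lambda}{3N}q^{M|I|}$. The same holds for being fillable. After a constant number of inductive steps, we get a constant lower bound at all heights.

Therefore a branch at a steep edge is a repair with probability at least a constant. By revealing coins in the order of depth, we see that the colours of its sites are independent and uniform. They are also independent of the states. Since the support has bounded size, we get the first statement.

The top block is idle with probability $1-o(1)$, and has fewer than $M|I|$ children. Then the second statement follows from Lemma \ref{nibble}.

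An idle top block makes no claim, and passes no information between the branch and the root. Since there are $J$ rounds and absorbers have bounded size, we get the depth $n$.
\end{proof}

We take $n$ large enough that the supports of all repairs also have depth $\le n$.

\section{Tiling by Polygons}
\label{polygons}

\subsection{Packing}

We assign states and coins to all the blocks in $P$. They induce states and coins on each $\tree_x$. We compare different $\tree_x$ through the underlying tree $\tree$. Let $\rho$ be given by Lemma \ref{separate} for the depth $n$.

\begin{lemma}\label{packing}
There is a constant $B_2$, such that for fixed $\eta$ and large $N$, we have an assignment with the following properties. All blocks outside $A$ are idle, and the accepted options form a polygon $T_0\subset A$. Moreover, each $x_0$ with $h(x_0)\ge\epsilon$ is the centre of an open disc $U$ of radius $<0.1\min\{\epsilon,\rho\}$, such that
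\begin{enumerate}
\item In all but at most four branches, the states and coins of $\tree_x$ up to depth $n$ are the same for all $x\in U$.
\item At most $B_2\eta N$ branches contain, for some $x\in U$, a vacant site of $\tree_x$ of depth two and height $\ge 5\epsilon$.
\item If $h(x_0)\ge 4\epsilon$, then for each colour, at least $\frac{1}{3}\mu\sigma N$ of the unchanging branches in the first statement are kept for $x_0$, and are repairs of this colour in $\tree_{x_0}$.
\end{enumerate}
\end{lemma}

A repair in the third statement can be applied in $\tree_x$ for all $x\in U$, by making the same changes in $\tree$ as for $x_0$. Lemma \ref{repair} remains valid, where the low sites are now those that are low for $x_0$. They have height $<4\epsilon$.

\begin{proof}
Let $s>0$ be very small, depending on $N$ and $\rho$. We take a maximal $\frac{1}{2}s$-separated subset of $P/C$, move its points slightly, and let $Q\subset P$ be the preimage. Then each point is within distance $s$ of $Q$. Moreover, the number of points of $Q$ in a disc of radius $3s$ is bounded by a constant.

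Each $C$-orbit in $Q$ independently chooses a state according to \eqref{state}, and tosses a coin. Any other block copies the nearest orbit in $Q$, with ties decided by a fixed order. Here copying the state $(q,i)$ means taking the state $(y,i)$, where $y$ is the option nearest to $q$.

For small $s$, the blocks outside $A$ are idle, and this option $y$ is unique. By uniform continuity, the probabilities agree with \eqref{state} up to $N^{-2}$. Whether an option $y$ is accepted is decided by the Voronoi cells of $Q$ that contain finitely many rotated copies of $y$. Therefore $T_0$ is a polygon.

We call a block {\em tied} if it has two nearest orbits in $Q$. If $C\beta x$ is tied, then $x$ lies on the $\beta^{-1}$-image of the bisector of two points of $Q$ in different orbits. For $2s<\rho$, three blocks in kept branches, of depth $\le n$, give six different orbits. By moving the orbits into general position at the beginning, we may assume that no three such lines are concurrent. Then, for any $x_0$, at most two kept branches have a tied block of depth $\le n$. This gives the first statement for small $U$.

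For $h(x)\ge\epsilon$, let $\mathcal B_x$ be the event that one of the following occurs.
\begin{itemize}
\item More than $2B_1|I|\eta N$ kept branches of $\tree_x$ are marked.
\item We have $h(x)\ge 4\epsilon$, and for some colour, fewer than $\frac{1}{2}\mu\sigma N$ kept branches are repairs of this colour.
\end{itemize}
The blocks of depth $\le n$ in the kept branches copy distinct orbits, and are therefore independent. By Lemmas \ref{steep}, \ref{branch} and Hoeffding's inequality, $\mathcal B_x$ has probability $\le 6e^{-aN}$, where $a>0$ is independent of $N$ and $s$.

Next we count the distinct events. The event $\mathcal B_x$ is determined by the choice of the kept branches, and by the following data up to depth $n$: the nearest points in $Q$ of the options, the steepness of the edges, and the comparison of the heights of the sites with $3.5\epsilon$ and $4\epsilon$. For $x$ in a disc of radius $s$, these data are decided by the position of $x$ relative to $N^{O(1)}$ circles. Therefore such a disc gives $N^{O(1)}$ distinct events, and the total number of events is finite.

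If $\mathcal B_x$ involves a given orbit in $Q$, then $x$ lies in one of $N^{O(1)}$ discs of radius $s$. Therefore each event shares an orbit with at most $N^{O(1)}$ other events. This bound depends on $n$ but not on $s$. By the Local Lemma, for large $N$, there is an assignment for which no $\mathcal B_x$ occurs.

The third statement follows by omitting the two possible kept branches with tied blocks. A branch counted in the second statement is either marked and kept for $x_0$, or is one of the four exceptional branches. This gives the bound $2B_1|I|\eta N+4$.
\end{proof}

\subsection{Exact Cover}

\begin{lemma}\label{exact}
For suitable $\eta$ and $N$, there is a polygon $T_1\subset A$, such that $L\one_{T_1}\le 1$ almost everywhere, with equality almost everywhere on $h\ge 5\epsilon$. Moreover, for almost every $x$ with $h(x)\ge 5\epsilon$, there are at least two repairs in $\tree_x$ for which Lemma \ref{repair} holds with $T_1$ as the set of accepted options.
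\end{lemma}

\begin{proof}
We start with Lemma \ref{packing}. Let $s'$ be much smaller than $\rho$ and $\epsilon/(MN)$. We also require that each disc of radius $10s'$, with centre of height $\ge\epsilon$, lies in one of the discs $U$.

We take a maximal $s'$-separated subset of $P/R$, and divide $P$ into the Voronoi cells of its preimage. The cells have diameter $\le 2s'$. From each $R$-orbit of cells that contains a free vacant point of height $\ge 5\epsilon$, we choose a cell $\Delta$ and such a point $x_\Delta\in\Delta$.

Each $\Delta$ lies in a disc $U$. This gives a list of at least $\frac{1}{3}\mu\sigma N$ repairs of colour $0$, each valid on all of $\Delta$. We will choose one repair from each list, and apply it at all the vacant points of $\Delta$.

We say that repairs for different cells {\em conflict} if their supports, at some points of the two cells, have a common site. We claim that each repair conflicts with at most $B_3\eta N$ others, for a constant $B_3$.

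We note that the blocks of a repair lie in $A$. Therefore the sites in its support have height $>1.9\epsilon$, and Lemma \ref{packing} applies near these sites.

Fix a repair for $\Delta$, and a site $Rz$ in its support at $x_\Delta$. Suppose a repair for $\Delta'$ conflicts with it through this vertex of the support. Then the support of the second repair at $x_{\Delta'}$ contains a site $Rz'$, with $z'$ within distance $4s'$ of $z$. In $\tree_{z'}$, there is a path of bounded length from the root to the site of $x_{\Delta'}$. The last block in the path is the top block of the second repair. The other blocks belong to its absorbers.

We count the paths in $\tree$ that arise in this way. Suppose a path is known up to a vertex $R\gamma$. Then $\gamma z'$ lies in the disc of radius $4s'$ around $\gamma z$, and there are two cases.
\begin{itemize}
\item The next block belongs to an absorber. Then it is early, and the site $R\gamma z'$ is adjacent to at most two early blocks. By the first statement of Lemma \ref{packing}, there are at most six possible next blocks, for all such $z'$ together.
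\item The next block is the top block. Then the site after it is vacant, and has height $\ge 5\epsilon$. By the second statement of Lemma \ref{packing}, there are at most $B_2\eta N$ possible next blocks.
\end{itemize}
After each block, there are fewer than $M|I|$ possible next sites. Since the second case occurs only once, the number of paths is at most a constant times $\eta N$.

A path determines the site of $x_{\Delta'}$ within distance $4s'$, which leaves a constant number of cells $\Delta'$. It also determines the top block within distance $4s'$. The top blocks in the list of $\Delta'$ have distance $>\frac{1}{2}\rho$ from each other. Therefore the path and $\Delta'$ determine the repair. Since supports have bounded size, the claim follows.

Now we choose $\eta$ with $2B_3\eta\le\frac{1}{3}\mu\sigma$, and then choose a large odd $N$. By Haxell's theorem, we get one repair for each cell, without conflict. The applications of one repair at two different points of its cell also have disjoint supports. For different vertices of the support, this follows from $s'\ll\rho$. For the same vertex, this follows from $s'\ll\epsilon/N$.

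Therefore all the applications have disjoint supports. Since a block is adjacent to at least three sites, they also have disjoint sets of blocks. Up to a null set, their roots are distinct. A root is vacant and has height $>4\epsilon$, while the clearable and fillable sites of a repair are covered or have height $<4\epsilon$. Therefore no application affects the root of another. By Lemma \ref{repair}, all the applications together change $T_0$ into a polygon $T_1$ with the required load.

We changed only blocks whose sites, with at most one exception, have colour $0$. We changed the covering only at sites of colour $0$ and at sites of height $>4\epsilon$. Therefore we did not change the blocks of any repair of colour $1$, nor the covering of its low sites. By Lemma \ref{packing} for $x_0=x$, the repairs of colour $1$ give the last statement.
\end{proof}

Let $E_1$ be the polygon on which $L\one_{T_1}=0$. It is $R$-invariant, and lies in $h\le 5\epsilon$. The pair $T_1,E_1$ satisfies \eqref{tiling}, and it remains to make both polygons connected.

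\subsection{Connected Tiles}

We take convex polygons $Y$ and $Z$, with $Z$ being $R$-invariant, such that
\[
\{h\le\epsilon\}\subset Y\subset\{h\le 2\epsilon\},\quad
\{h\le 5\epsilon\}\subset Z\subset\{h\le 6\epsilon\}.
\]
We will modify $T_1$ inside $Y$, and $E_1$ inside $Z$. We regard $Y$ and $Z$ as lying in separate copies of $P$.

A {\em move} at a point $u$ is a finite list of instructions. Each instruction adds a point $\gamma u$ to $T_1$ or deletes it, or adds a site $R\gamma u$ to $E_1$ or deletes it. Here $\gamma$ is a rotation that depends on the instruction. The move is {\em valid} at $u$ if the deleted points are present, and the added points are absent and lie in $Y$ or $Z$, respectively. The move is {\em balanced} if its changes to $L\one_{T_1}+\one_{E_1}$ cancel as a formal sum of cosets of $R$. Being balanced does not depend on $u$.

\begin{lemma}\label{move}
There is a finite collection of balanced moves with the following property. For almost every $u\in Y\setminus T_1$, one of them is valid at $u$ and adds $u$ to $T_1$. For almost every $u\in Z\setminus E_1$, one of them is valid at $u$ and adds $Ru$ to $E_1$.
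\end{lemma}

\begin{proof}
We omit a null set of $u$, such that the sites involved are free and satisfy Lemma \ref{exact}. Then we may argue in a tree.

In the first case, we add $u$ to $T_1$. For each site covered by $u$, we delete the old option that covers the site, or delete the site from $E_1$. In the second case, we add $Ru$ to $E_1$, and delete the option that covers it.

The blocks involved so far, with their adjacent sites, form a finite subtree. The sites that have lost their cover, and have not received a replacement, are leaves of this subtree. We add those of height $<5\epsilon$ to $E_1$. At each of the others, one of the two repairs in Lemma \ref{exact} lies outside the subtree. These repairs lie in disjoint parts of the tree. We apply them, and add or delete their low sites in $E_1$ according to Lemma \ref{repair}.

The move is valid, and does not change $L\one_{T_1}+\one_{E_1}$. Since the sites are free, the move is balanced. It takes place within a bounded distance in the tree, and so there are finitely many possible lists.
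\end{proof}

The validity of these moves is decided by the position of $u$ relative to finitely many lines. Therefore we may triangulate $Y$ and $Z$, such that $T_1$ and $E_1$ are unions of triangles, and each other triangle has one move from Lemma \ref{move} that is valid throughout its interior. We give the empty move to the triangles in $T_1$ and $E_1$. We also require $o$ to be a vertex in $Z$.

To each triangle $\Delta$, we attach the identity and all the rotations in its move. If the image under a rotation $\gamma$ lies in the copy $Z$, then we attach the whole coset $R\gamma$. Let $V$ be the finite set of images of the vertices of all triangles under their attached rotations. It contains the vertices themselves.

In each $\Delta$, we choose an interior point $q$, and join it by segments to all the points of $V\cap\Delta$. For a general choice of the points $q$, the images of all the segments under the attached rotations lie on distinct lines. This is clear for segments from different triangles. For one triangle, suppose $\gamma$ takes the line $qv$ to the same line as $\gamma'$ takes $qv'$, for an open set of $q$. Then $v=v'$, and $\gamma^{-1}\gamma'$ is the identity or a half-turn. Since $\gamma^{-1}\gamma'$ lies in $\Gamma$ or a conjugate of $\Gamma$, we get $\gamma=\gamma'$.

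We subdivide the segments at the preimages of all intersection points of their images. Then we replace each small segment by a thin rhombus that has the segment as a diagonal. If the rhombi are sufficiently thin, then each lies in the interior of its triangle, except possibly for an end of the diagonal. Moreover, their images meet only at the ends of the diagonals. Let $W_\Delta$ be the union of the rhombi in $\Delta$. It is a connected polygon that contains $V\cap\Delta$.

For each $\Delta$, we perform its move at all the points of $W_\Delta$. The moves are valid, and the images of the rhombi have disjoint interiors. Therefore we get a polygon $T\subset Y$ and an $R$-invariant polygon $E\subset Z$. Since the moves are balanced, $T$ and $E$ satisfy \eqref{tiling}.

We verify that $T$ is connected. Let $W$ be the union of the $W_\Delta$ for $\Delta\subset Y$. Since adjacent triangles share vertices, $W$ is connected. It contains $V\cap Y$. Each of its rhombi is either added, or lies in $T_1$ and is not deleted. Therefore $W\subset T$.

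Each added set $\gamma W_\Delta$ is connected and contains a point of $V$, and therefore meets $W$. Next consider a component of $T_1$. The deleted rhombi meet each other and the boundary of $T_1$ at only finitely many points. Therefore their boundaries remain in $T$, and a path that crosses a deleted rhombus can go around it instead. This shows that the rest of the component is connected. It contains the corners of the component, which belong to $V$, and so it also meets $W$. We conclude that $T$ is connected.

The same argument in $Z$ shows that $E$ is connected.

The polygons $rg_tcT$ and $E$ form a tiling of $P$ by connected polygons of diameter $\le 12\epsilon$. Since $\epsilon$ is arbitrary, this proves the second theorem. Each tile lies in a small disc, and lifts to two antipodal polygons of the same shape on the sphere. This proves the first theorem.

\end{document}
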